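\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\La{\Lambda}
\def\mm{\mathfrak m}
\def\m{\mathbf m}
\def\one{\mathbf 1}

\begin{document}

\title[Regularity of subspace arrangements]{Regularity of symbolic powers of subspace arrangements and the Eisenbud--Goto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Eisenbud--Goto regularity conjecture for unions of linear subspaces: if such a union $X$ is nondegenerate and connected in codimension one, then $\reg(I_X)\leqslant\deg X-\codim X+1$. This follows from a bound on the regularity of any intersection of powers of linear primes, and so of all symbolic powers of $I_X$, in terms of the hypertrees and a weighted arboricity of the arrangement.
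\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$, and $I\subset S$ a homogeneous ideal. The Castelnuovo--Mumford regularity $\reg(I)$ controls the degrees of the generators of $I$ and of all their syzygies. A basic problem is to compute or bound it, for $I$ and for its powers, from geometric or combinatorial data.

For ordinary powers, $\reg(I^t)$ is linear in $t$ for large $t$ \cite{CHT,K}. For symbolic powers, Minh and Trung \cite{MT} showed that the Stanley--Reisner ideal of a matroid $M$ without coloops satisfies
$$\reg(I^{(t)})=c(M)(t-1)+r(M)+1\quad\text{for all }t\geqslant1,$$
where $c(M)$ is the circumference and $r(M)$ is the rank. They asked whether $\reg(I^{(t)})$ is eventually linear for every squarefree monomial ideal. This holds for edge ideals (see \cite{CH}), but fails in general \cite{DHNT}. For arbitrary homogeneous ideals there need not even be a linear bound \cite{Sy,HT}.

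The ideals studied in \cite{MT} have the form $P_1^{m_1}\cap\cdots\cap P_d^{m_d}$, with each $P_v$ generated by variables. We allow the $P_v$ to be generated by arbitrary linear forms, so that they define a union $X$ of linear subspaces of $\PP^{n-1}$. Simplicial methods are then no longer available. Answering a question of Sturmfels, Derksen and Sidman \cite{DS1} proved that $\reg(I_X)\leqslant d$, and \cite{DS2} gives the bound $m_1+\cdots+m_d$ when there are multiplicities.

A stronger bound is predicted by the conjecture of Eisenbud and Goto \cite{EG} (see also \cite[Chapter 5]{E2}). It says that
\begin{equation}\label{EG}
\reg(I_X)\leqslant\deg X-\codim X+1
\end{equation}
whenever $X$ is reduced, nondegenerate and connected in codimension one. The inequality holds for irreducible curves \cite{GLP} and for connected reduced curves \cite{G}, while McCullough and Peeva \cite{MP} showed that it can fail for irreducible varieties. Terai \cite{T} proved it for unions of coordinate subspaces, that is, for Stanley--Reisner ideals. To our knowledge, the following case has remained open.

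\medskip
\noindent{\bf Question.} {\it Does \eqref{EG} hold for every nondegenerate union of linear subspaces that is connected in codimension one?}
\medskip

We answer this affirmatively, over any field and with multiplicities. Call a set of components \emph{independent} if the corresponding vector spaces form a direct sum. Partition the components into independent sets, charging $1$ for a singleton and $2$ for any larger set, and let $\kappa(X)$ be the least total charge. This number is at most $d$. For a set of points it is also at most twice the arboricity of their matroid.

\medskip
\noindent{\bf Theorem \ref{EGthm}.} {\it Let $X\subset\PP^{n-1}$ be a nondegenerate union of $d\geqslant2$ linear subspaces that is connected in codimension one, and let $P_1,\ldots,P_d$ be the ideals of its components. Then
$$\reg(I_X)\leqslant\deg X-\codim X+1.$$
More generally, for all positive integers $m_1,\ldots,m_d$ and $t$,
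\begin{align*}
\reg(P_1^{m_1}\cap\cdots\cap P_d^{m_d})&\leqslant m_1+\cdots+m_d-\codim X+1,\\
\reg(I_X^{(t)})&\leqslant\kappa(X)(t-1)+\deg X-\codim X+1.
\end{align*}}

The first two bounds are attained in every dimension, degree and codimension (Example \ref{sharp}). We do not claim that the slope in the third is optimal.

Our algebraic tool is the approximation method of Derksen and Sidman \cite{DS2}, which bounds regularity by repeatedly deleting components. The difficulty is that deletion destroys connectedness, so \eqref{EG} is not a suitable induction hypothesis. We replace it with a bound for all arrangements. To each hypertree $\T$ on the set of components we attach an integer $\varphi(\T)\geqslant0$, its \emph{excess}, which depends only on the dimensions of sums of the subspaces. Our second main result is as follows; the notation is set up in Sections 2 and 3.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $(\La_v)_{v\in V}$ be any arrangement, $\T$ a hypertree on $V$, and $\m$ a vector of positive integers. Then
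$$\reg\Big(S\Big/\bigcap_{v\in V}P_v^{m_v}\Big)\leqslant\kappa(\m-\one)+\varphi(\T)+1.$$}

The hypertree with one edge recovers the bound of Derksen and Sidman, and a spanning tree of the dual graph gives \eqref{EG}. Hypertrees of excess zero correspond to the linearly joined arrangements of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, which are known to be $2$-regular. The use of coverings by independent sets to bound regularity comes from \cite{MT} and from the proof by Nagel and Trok \cite{NT} of the Segre bound. For fat points, the Segre bound is in general sharper than ours.

Section 2 collects notation and the approximation lemma. Section 3 is combinatorial and contains the key step, Theorem \ref{reduction}, which shows how to lower the excess by deleting components that lie in a hyperplane. Section 4 proves the main theorems.

\section{Preliminaries}

We refer to \cite{E1,E2} for general facts on regularity.

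\subsection{Subspace arrangements}

Put $U=K^n$, so that $S=\Sym(U^*)$. An \emph{arrangement} is a nonempty finite family $\A=(\La_v)_{v\in V}$ of vector subspaces of $U$. For the sake of induction we allow repetitions, inclusions, and the subspaces $0$ and $U$. Let $P_v$ be the ideal generated by the linear forms vanishing on $\La_v$. For $\m\in\NN^V$ put
$$I(\m)=\bigcap_{v\in V}P_v^{m_v},\qquad |\m|=\sum_{v\in V}m_v,$$
with $P_v^0=S$. We write $\one_R$ for the indicator vector of $R\subseteq V$, and $\one=\one_V$. The ideal of the union is $I=I(\one)$, and its symbolic powers are $I^{(t)}=I(t\one)$.

For $F\subseteq V$ define
$$\La_F=\sum_{v\in F}\La_v,\qquad \nu(F)=\sum_{v\in F}\dim\La_v-\dim\La_F.$$
We call $F$ \emph{independent} if $\nu(F)=0$. Singletons are independent. Since $\La_{F\cap G}\subseteq\La_F\cap\La_G$, we have
\begin{equation}\label{super}
\nu(F)+\nu(G)\leqslant\nu(F\cup G)+\nu(F\cap G).
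\end{equation}
Moreover, for $v\notin F$,
\begin{equation}\label{step}
\nu(F\cup\{v\})-\nu(F)=\dim(\La_v\cap\La_F).
\end{equation}

Suppose that the $\La_v$ are distinct and have the same dimension $D\geqslant1$. Their \emph{dual graph} has vertex set $V$, with $v$ and $w$ adjacent if $\dim(\La_v\cap\La_w)=D-1$. The union $X=\bigcup_v\PP(\La_v)$ is \emph{connected in codimension one} if this graph is connected, and \emph{nondegenerate} if $\La_V=U$. We have $\deg X=|V|$ and $\codim X=n-D$.

\begin{exm}
Given a matroid on $\{1,\ldots,n\}$ of positive rank, take for each basis $B$ the coordinate subspace $K^B$. Then $I$ is the Stanley--Reisner ideal considered in \cite{MT}. By basis exchange, the union is connected in codimension one.
\end{exm}

\subsection{Hypertrees}

Let $\T$ be a set of subsets of $V$, called \emph{edges}, each with at least two elements. Its \emph{incidence graph} is the bipartite graph on $V\sqcup\T$ in which $v$ is joined to $F$ when $v\in F$. We call $\T$ a \emph{hypertree} on $V$ if this graph is a tree. For $|V|=1$ this means $\T=\emptyset$. Counting the edges of the incidence graph gives
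\begin{equation}\label{count}
\sum_{F\in\T}(|F|-1)=|V|-1.
\end{equation}
A \emph{leaf} is an element of $V$ that lies in exactly one edge.

A \emph{subtree} of $\T$ is a pair $(R,\Sigma)$ such that $\emptyset\ne R\subseteq V$, $\Sigma\subseteq\T$, and $\Sigma$ is a hypertree on $R$. Because the incidence graph has no cycles, an edge $F\notin\Sigma$ that meets $R$ does so in exactly one element, and then $(R\cup F,\Sigma\cup\{F\})$ is again a subtree. For the same reason, two such edges have no common element outside $R$.

\subsection{Regularity and approximations}

Let $\mm=(x_1,\ldots,x_n)$. For a finitely generated graded $S$-module $L$,
$$\reg(L)=\sup\{p+j\mid H^p_\mm(L)_j\ne0\},$$
so that $\reg(0)=-\infty$. If $J$ is a nonzero proper homogeneous ideal, then $\reg(J)=\reg(S/J)+1$. In a short exact sequence, the regularity of the middle term is at most the maximum of the other two. If $x$ is a linear form such that $0:_Lx$ has finite length, then $\reg(L/xL)\leqslant\reg(L)$ \cite[Proposition 20.20]{E1}.

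Extending the field changes neither the regularity nor the function $\nu$, and it commutes with forming $I(\m)$. \emph{We therefore assume that $K$ is infinite.}

The next lemma is a special case of the approximation theorem of Derksen and Sidman \cite{DS2}. We include its short proof.

\begin{lem}\label{approx}
Let $J\subseteq S$ be a homogeneous ideal and $r\geqslant0$. Suppose that $S_1$ is spanned by linear forms $h$ for which there is a homogeneous ideal $J_h\supseteq J$ with
$$hJ_h\subseteq J\quad\text{and}\quad\reg(S/J_h)\leqslant r-1.$$
Then $\reg(S/J)\leqslant r$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Put $L=S/J$ and fix a basis of $S_1$ consisting of such forms $h$. If $p+j\geqslant r$, then $H^p_\mm(S/J_h)_j=0$, so the map $H^p_\mm(J_h/J)_j\to H^p_\mm(L)_j$ is surjective. As $h$ kills $J_h/J$, it kills $H^p_\mm(L)_j$. Hence
\begin{equation}\label{kill}
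S_1\cdot H^p_\mm(L)_j=0\quad\text{whenever }p+j\geqslant r.
\end{equation}

Choose a nonzero linear form $x$ whose kernel on $L$, and on each of the finitely many modules $S/J_h$, has finite length. The images of $J$ and of the $J_h$ in $S/(x)$ satisfy the hypothesis of the lemma. By induction, $\reg(L/xL)\leqslant r$.

Since $0:_Lx$ has finite length, $H^p_\mm(L)\to H^p_\mm(L/(0:_Lx))$ is surjective for all $p$. So we have exact sequences
$$H^p_\mm(L)_{j-1}\xrightarrow{\ x\ }H^p_\mm(L)_j\longrightarrow H^p_\mm(L/xL)_j.$$
For $p+j>r$ the last term vanishes, and the first map is zero by \eqref{kill}. Thus $H^p_\mm(L)_j=0$.
\end{proof}

The spanning condition holds as soon as, for every nonzero $q\in U$, one of the forms $h$ satisfies $h(q)\ne0$. This is how we shall verify it.

Finally, suppose that a nonzero vector $q$ lies in every $\La_v$, and let $\A/q$ be the arrangement $(\La_v/Kq)_{v\in V}$ in $U/Kq$. Then $S$ is a polynomial ring in one variable over $\Sym((U/Kq)^*)$, and $I(\m)$ is extended from the corresponding ideal of $\A/q$. Therefore $\reg(S/I(\m))$ does not change when $\A$ is replaced by $\A/q$.

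\section{The weighted arboricity and the excess of an arrangement}

In this section we define the two invariants in our bound. We show that, apart from one exception, each can be lowered by deleting subspaces that lie in a hyperplane avoiding a prescribed vector.

For $\m\in\NN^V$, the \emph{weighted arboricity} $\kappa(\m)$ is the minimum of
$$\sum_{j=1}^k\min\{|G_j|,2\}$$
over all lists $G_1,\ldots,G_k$ of nonempty independent sets with $\one_{G_1}+\cdots+\one_{G_k}=\m$. In particular $\kappa(0)=0$. Clearly
$$\kappa(\m)\leqslant|\m|\quad\text{and}\quad\kappa(\m+\m')\leqslant\kappa(\m)+\kappa(\m').$$
We put $\kappa(\A)=\kappa(\one)$; this is the number $\kappa(X)$ of the introduction.

If all the $\La_v$ contain a nonzero vector $q$, then the only nonempty independent sets are singletons. In that case $\kappa(\m)=|\m|$, so passing to $\A/q$ does not increase $\kappa$.

\begin{lem}\label{kappa}
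Let $\m\in\NN^V$ and $q\in U$. Suppose that $q\notin\La_v$ for some $v$ with $m_v>0$. Then there is a nonempty set $R\subseteq\{w\mid m_w>0\}$ such that
$$q\notin\La_R\quad\text{and}\quad\kappa(\m-\one_R)\leqslant\kappa(\m)-1.$$
\end{lem}

\begin{proof}
Take a list realizing $\kappa(\m)$, and a member $G$ of it containing $v$. If $G=\{v\}$, take $R=G$. Otherwise, since the sum $\La_G$ is direct, $\bigcap_{w\in G}\La_{G\setminus\{w\}}=0$. As $q\ne0$, we have $q\notin\La_{G\setminus\{w\}}$ for some $w\in G$. Take $R=G\setminus\{w\}$. Replacing $G$ by $\{w\}$ lowers the charge by one.
\end{proof}

Define the \emph{excess} of a hypertree $\T$ on $V$ by
$$\varphi(\T)=\nu(V)-\sum_{F\in\T}\nu(F)+\sum_{F\in\T}(|F|-2).$$
Let $\varphi(\A)$ be the least excess of a hypertree on $V$.

\begin{lem}\label{basic}
Let $\T$ be a hypertree on $V$.
\begin{enumerate}
\item[(i)] $\sum_{F\in\T}\nu(F)\leqslant\nu(V)$. In particular, $\varphi(\T)\geqslant0$.
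\item[(ii)] If all the $\La_v$ contain a nonzero vector $q$, then $\T$ has the same excess for $\A$ and for $\A/q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Build $\T$ from one element of $V$ by adding one edge at a time. If an edge $F$ meets the current set $R$ in one element, then $\nu(R\cup F)\geqslant\nu(R)+\nu(F)$ by \eqref{super}.

(ii) Passing to $\A/q$ lowers $\nu(F)$ by $|F|-1$ for every nonempty $F$. Now apply \eqref{count}.
\end{proof}

\begin{exm}\label{values}
(a) If $|V|=d\geqslant2$ and $\T=\{V\}$, then $\varphi(\T)=d-2$.

(b) If $\T$ is an ordinary tree, then by \eqref{step}
$$\varphi(\T)=\sum_{v\in V}\dim\La_v-\dim\La_V-\sum_{\{v,w\}\in\T}\dim(\La_v\cap\La_w).$$

(c) Start with three pairwise skew lines spanning a $\PP^3$. Successively add $k$ lines, each meeting an earlier line but not contained in the span of the earlier lines. The hypertree in (a) has excess $k+1$, and the best ordinary tree has excess $2$. The hypertree formed by the initial triple and the $k$ attaching pairs has excess $1$.
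\end{exm}

Call a leaf $v$ of $\T$ \emph{loose} if its edge is a pair $\{v,w\}$ and
$$\La_v\cap\La_{V\setminus\{v\}}\subseteq\La_w.$$
Geometrically, $\La_v$ is then linearly joined to the other subspaces in the sense of \cite{EGHP}. For any leaf $v$ whose edge is a pair $F=\{v,w\}$, the set $\T\setminus\{F\}$ is a hypertree on $V\setminus\{v\}$, and \eqref{step} gives
\begin{equation}\label{leaf}
\varphi(\T)-\varphi(\T\setminus\{F\})=\dim(\La_v\cap\La_{V\setminus\{v\}})-\dim(\La_v\cap\La_w).
\end{equation}
This difference is zero if $v$ is loose, and positive otherwise.

We now come to the main result of this section.

\begin{thm}\label{reduction}
Let $\T$ be a hypertree on $V$, where $|V|\geqslant2$, and let $q\in U$ be a vector that does not lie in every $\La_v$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a loose leaf $v$ with $q\notin\La_v$.
\item[(b)] There are a nonempty set $R\subsetneq V$ with $q\notin\La_R$, and a hypertree $\T'$ on $V\setminus R$ with $\varphi(\T')\leqslant\varphi(\T)-1$.
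\end{enumerate}
Here $\varphi(\T')$ refers to the arrangement $(\La_v)_{v\in V\setminus R}$.
\end{thm}

\begin{proof}
\noindent{\it Case $1$: $q\notin\La_v$ for some leaf $v$.} Let $F$ be the edge containing $v$. If $|F|=2$, then either $v$ is loose, or (b) holds with $R=\{v\}$ by \eqref{leaf}. If $|F|\geqslant3$, take $R=\{v\}$ and obtain $\T'$ by replacing $F$ with $F\setminus\{v\}$. Applying \eqref{super} to $V\setminus\{v\}$ and $F$ gives
$$\nu(V\setminus\{v\})-\nu(F\setminus\{v\})\leqslant\nu(V)-\nu(F).$$
The size of the edge has dropped by one, so $\varphi(\T')\leqslant\varphi(\T)-1$.

\medskip
\noindent{\it Case $2$: $q\in\La_v$ for every leaf $v$.} By hypothesis, some one-element subtree $(\{v\},\emptyset)$ has $q\notin\La_v$. Choose a subtree $(R,\Sigma)$ that is maximal subject to $q\notin\La_R$. Let $F_1,\ldots,F_k$ be the edges outside $\Sigma$ that meet $R$. Each meets $R$ in one element, and the sets $F_j\setminus R$ are nonempty and pairwise disjoint. By maximality,
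\begin{equation}\label{allq}
q\in\La_{R\cup F_j}\quad\text{for }j=1,\ldots,k.
\end{equation}

\smallskip
\textbf{Claim 1:} $k\geqslant2$.
\smallskip

The set $R$ contains no leaf of $\T$, so each of its elements lies in at least two edges of $\T$. This proves the claim if $|R|=1$. Otherwise the incidence graph of $\Sigma$ is a tree with at least two end vertices. These belong to $R$, because every edge has at least two elements. Each of them lies in some $F_j$, and no $F_j$ contains two elements of $R$. The claim follows.

\smallskip
Put $G=\bigcup_{j=1}^k(F_j\setminus R)$ and
$$\T'=\big(\T\setminus(\Sigma\cup\{F_1,\ldots,F_k\})\big)\cup\{G\}.$$
By Claim 1, $|G|\geqslant2$. The incidence graph of $\T'$ is obtained from that of $\T$ by contracting the connected subgraph on $R\sqcup\Sigma\sqcup\{F_1,\ldots,F_k\}$ to one vertex. Hence $\T'$ is a hypertree on $V\setminus R$.

\smallskip
\textbf{Claim 2:} $\nu(R\cup G)\geqslant\nu(R)+\sum_{j=1}^k\nu(F_j)+k-1$.
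\smallskip

Put $a_j=\sum_{v\in F_j\setminus R}\dim\La_v$ and $b_j=\dim(\La_{R\cup F_j}/\La_R)$. Since $|R\cap F_j|=1$, inequality \eqref{super} gives
$$a_j-b_j=\nu(R\cup F_j)-\nu(R)\geqslant\nu(F_j).$$
By \eqref{allq}, the $k$ subspaces $\La_{R\cup F_j}/\La_R$ all contain the image of $q$, which is nonzero. Their sum $\La_{R\cup G}/\La_R$ therefore has dimension at most $\sum_jb_j-(k-1)$. Thus
$$\nu(R\cup G)-\nu(R)=\sum_ja_j-\dim(\La_{R\cup G}/\La_R)\geqslant\sum_j(a_j-b_j)+k-1,$$
which proves the claim.

\smallskip
We now compare the two excesses. Since $|G|-2=\sum_j(|F_j|-2)+k-2$, we have
\begin{align*}
\varphi(\T)-\varphi(\T')={}&\big(\nu(V)-\nu(V\setminus R)+\nu(G)\big)-\sum_{F\in\Sigma}\nu(F)-\sum_{j=1}^k\nu(F_j)\\
&+\sum_{F\in\Sigma}(|F|-2)-(k-2).
\end{align*}
The first bracket is at least $\nu(R\cup G)$, by \eqref{super} applied to $V\setminus R$ and $R\cup G$. Lemma \ref{basic}(i) gives $\sum_{F\in\Sigma}\nu(F)\leqslant\nu(R)$, and the last sum is nonnegative. By Claim 2,
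$$\varphi(\T)-\varphi(\T')\geqslant(k-1)-(k-2)=1.$$
Hence (b) holds.
\end{proof}

\section{The Castelnuovo--Mumford regularity of arrangements}

We shall use the following observation repeatedly. If $q\notin\La_R$, there is a linear form $h$ that vanishes on $\La_R$ and not at $q$. If moreover $m_v\geqslant1$ for all $v\in R$, then
\begin{equation}\label{mult}
I(\m)\subseteq I(\m-\one_R)\quad\text{and}\quad h\,I(\m-\one_R)\subseteq I(\m).
\end{equation}

We begin with a bound that involves only the weighted arboricity.

\begin{lem}\label{arbor}
If $\m\in\NN^V$ is nonzero, then $\reg(S/I(\m))\leqslant\kappa(\m)-1$.
\end{lem}

\begin{proof}
We use induction on $n+|\m|$, and discard all $v$ with $m_v=0$. If the $\La_v$ have a common nonzero vector $q$, we pass to $\A/q$. This lowers $n$, preserves the regularity, and does not increase $\kappa$.

Otherwise, for each nonzero $q\in U$ take $R$ as in Lemma \ref{kappa}. The module $S/I(\m-\one_R)$ is zero or, by induction, has regularity at most $\kappa(\m)-2$. We conclude by \eqref{mult} and Lemma \ref{approx}.
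\end{proof}

The next lemma will be used to handle loose leaves.

\begin{lem}\label{cut}
Let $\m$ be a vector of positive integers, and let $v\in V$ satisfy $m_v=1$ and $\La_v\not\subseteq\La_{V\setminus\{v\}}$. Choose a hyperplane $H\subset U$ containing $\La_{V\setminus\{v\}}$ but not $\La_v$. Let $I'(\m)\subseteq S'=\Sym(H^*)$ be the ideal attached to the arrangement $(\La_w\cap H)_{w\in V}$ in $H$. Then
$$\reg(S/I(\m))\leqslant\max\{\kappa(\m-\one)+1,\ \reg(S'/I'(\m))\}.$$
\end{lem}

\begin{proof}
Let $u$ be a linear form defining $H$, and choose $z\in\La_v\setminus H$. Identify $S'$ with the subring of $S$ generated by the linear forms vanishing at $z$, so that $S=S'[u]$. Let $P'_w\subseteq S'$ be the ideal of $\La_w\cap H$. Then
$$P_v=P'_vS\quad\text{and}\quad P_w=P'_wS+(u)\ \text{ for }w\ne v.$$
It follows that $I'(\m)\subseteq I(\m)$, and that setting $u=0$ maps $I(\m)$ into $I'(\m)$. Thus $S/(I(\m)+(u))\cong S'/I'(\m)$.

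We also have $P_v:u=P_v$, and $P_w^{m_w}:u=P_w^{m_w-1}$ for $w\ne v$. So $I(\m):u=I(\m')$, where $\m'=(\m-\one)+\one_{\{v\}}$. By Lemma \ref{arbor},
$$\reg(S/I(\m'))\leqslant\kappa(\m')-1\leqslant\kappa(\m-\one).$$
The lemma now follows from the exact sequence
$$0\longrightarrow(S/I(\m'))(-1)\xrightarrow{\ u\ }S/I(\m)\longrightarrow S'/I'(\m)\longrightarrow0.\qedhere$$
\end{proof}

We can now prove the general bound.

\begin{thm}\label{main}
Let $\A=(\La_v)_{v\in V}$ be any arrangement, $\T$ a hypertree on $V$, and $\m$ a vector of positive integers. Then
$$\reg(S/I(\m))\leqslant\kappa(\m-\one)+\varphi(\T)+1.$$
\end{thm}

\begin{proof}
Denote the right-hand side by $r$. By Lemma \ref{basic}(i), $r\geqslant\kappa(\m-\one)+1$. We use induction on $n+|\m|$. If $|V|=1$, Lemma \ref{arbor} gives the bound $\kappa(\m)-1\leqslant\kappa(\m-\one)$. So assume $|V|\geqslant2$.

\medskip
\noindent{\it Case $1$: the $\La_v$ have a common nonzero vector $q$.} Pass to $\A/q$. This preserves the regularity and, by Lemma \ref{basic}(ii), the excess. It does not increase $\kappa$. The induction hypothesis applies.

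\medskip
\noindent{\it Case $2$: there is a loose leaf $v$ with $m_v=1$.} Let $F=\{v,w\}$ be its edge. Since $m_v=1$, the number $\kappa(\m-\one)$ does not depend on $\La_v$.

Suppose first that $\La_v\subseteq\La_{V\setminus\{v\}}$. By looseness $\La_v\subseteq\La_w$, so $P_w^{m_w}\subseteq P_v$, and deleting $v$ does not change $I(\m)$. By \eqref{leaf}, the hypertree $\T\setminus\{F\}$ on $V\setminus\{v\}$ has the same excess as $\T$. We conclude by induction.

Suppose now that $\La_v\not\subseteq\La_{V\setminus\{v\}}$, and take $H$ as in Lemma \ref{cut}. The arrangement in $H$ differs from $\A$ only in that $\La_v$ is replaced by $\La_v\cap H$. This changes neither $\La_v\cap\La_{V\setminus\{v\}}$ nor $\La_v\cap\La_w$. By \eqref{leaf}, the excess of $\T$ is unchanged. Induction gives $\reg(S'/I'(\m))\leqslant r$, and Lemma \ref{cut} gives $\reg(S/I(\m))\leqslant r$.

\medskip
\noindent{\it Case $3$: neither of the above holds.} By \eqref{mult} and Lemma \ref{approx}, it suffices to find, for each nonzero $q\in U$, a set $R\subseteq V$ such that
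\begin{equation}\label{goal}
q\notin\La_R\quad\text{and}\quad\reg(S/I(\m-\one_R))\leqslant r-1.
\end{equation}

Suppose that $q\notin\La_v$ for some $v$ with $m_v\geqslant2$. Lemma \ref{kappa}, applied to $\m-\one$, gives a nonempty set $R$ such that $q\notin\La_R$, all entries of $\m-\one_R$ are positive, and
$$\kappa(\m-\one_R-\one)\leqslant\kappa(\m-\one)-1.$$
The induction hypothesis, with the same hypertree $\T$, gives \eqref{goal}.

It remains to treat the case where $q\in\La_v$ for every $v$ with $m_v\geqslant2$. Since we are not in Case 1, Theorem \ref{reduction} applies to $q$. Its alternative (a) would give a loose leaf with $m_v=1$, which is excluded because we are not in Case 2. So there are $R$ and $\T'$ as in alternative (b).

As $q\notin\La_R$, we have $m_v=1$ for all $v\in R$. Hence $I(\m-\one_R)=\bigcap_{v\in V\setminus R}P_v^{m_v}$, and deleting $R$ does not change $\kappa(\m-\one)$. The induction hypothesis for $(\La_v)_{v\in V\setminus R}$ and $\T'$ gives
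$$\reg(S/I(\m-\one_R))\leqslant\kappa(\m-\one)+\varphi(\T')+1\leqslant r-1.$$
This proves \eqref{goal}, and with it the theorem.
\end{proof}

Taking $\m=t\one$, we obtain a linear bound for all symbolic powers, with no connectedness hypothesis.

\begin{cor}\label{symb}
Let $I$ be the ideal of an arrangement $\A$ of proper subspaces of $U$. Then
$$\reg(I^{(t)})\leqslant\kappa(\A)(t-1)+\varphi(\A)+2\quad\text{for all }t\geqslant1.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and the inequality $\kappa((t-1)\one)\leqslant(t-1)\kappa(\A)$.
\end{proof}

The Eisenbud--Goto inequality follows by choosing a spanning tree of the dual graph.

\begin{thm}\label{EGthm}
Let $X\subset\PP^{n-1}$ be a nondegenerate union of $d\geqslant2$ linear subspaces that is connected in codimension one, and let $P_1,\ldots,P_d$ be the ideals of its components. Then
$$\reg(I_X)\leqslant\deg X-\codim X+1.$$
More generally, for all positive integers $m_1,\ldots,m_d$ and $t$,
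\begin{align*}
\reg(P_1^{m_1}\cap\cdots\cap P_d^{m_d})&\leqslant m_1+\cdots+m_d-\codim X+1,\\
\reg(I_X^{(t)})&\leqslant\kappa(X)(t-1)+\deg X-\codim X+1.
\end{align*}
\end{thm}

\begin{proof}
Let $D$ be the common dimension of the vector spaces $\La_v$, and put $e=\codim X=n-D$. Let $\T$ be a spanning tree of the dual graph. By Example \ref{values}(b),
$$\varphi(\T)=dD-n-(d-1)(D-1)=d-e-1.$$
Theorem \ref{main} gives
$$\reg(I(\m))\leqslant\kappa(\m-\one)+d-e+1\leqslant|\m|-e+1.$$
This is the second inequality, and $\m=\one$ gives the first. The third follows from Corollary \ref{symb}.
\end{proof}

In particular, $I_X$ is generated in degrees at most $\deg X-\codim X+1$. By \cite{K}, the same number bounds the slope of the eventually linear function $\reg(I_X^t)$.

\begin{exm}\label{sharp}
Fix $D\geqslant1$ and $d>e\geqslant1$, and put $s=d-e+1$. Write
$$U=\Gamma\oplus Kz_1\oplus\cdots\oplus Kz_{e-1},\qquad\dim\Gamma=D+1.$$
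Let $\La_1,\ldots,\La_s$ be distinct hyperplanes of $\Gamma$, defined by $\ell_1,\ldots,\ell_s\in\Gamma^*$. Let $W$ be a hyperplane of $\La_1$, and put $\La_{s+j}=W\oplus Kz_j$ for $1\leqslant j\leqslant e-1$. The resulting union $X$ is nondegenerate and connected in codimension one, of degree $d$ and codimension $e$.

No component contains $\Gamma$, so some minimal generator of $I(\m)$ restricts to a nonzero form on $\Gamma$. That restriction is divisible by $\ell_1^{m_1}\cdots\ell_s^{m_s}$. Hence
$$\reg(I(\m))\geqslant m_1+\cdots+m_s.$$
If $m_{s+1}=\cdots=m_d=1$, the right-hand side equals $|\m|-e+1$. So the first two bounds of Theorem \ref{EGthm} are attained, for arbitrary $m_1,\ldots,m_s$.
\end{exm}

\begin{rem}
The same example has $\reg(I_X^{(t)})\geqslant t(d-e+1)$, so no bound in terms of degree and codimension can have slope smaller than $\deg X-\codim X+1$. We do not know whether
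$$\reg(I_X^{(t)})\leqslant t(\deg X-\codim X+1)$$
holds for all $t\geqslant2$ under the hypotheses of Theorem \ref{EGthm}. Our bound gives this when $\kappa(X)\leqslant\deg X-\codim X+1$, but not in general.
\end{rem}

\end{document}
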